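\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Hyperbolic Almost Complex Manifolds\medskip\\
without Symplectic Structures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
Compact Kobayashi-hyperbolic complex manifolds are now known to be projective. We show that their almost complex counterparts need not even be symplectic. For every sufficiently large $n$ we construct a closed almost Hermitian $2n$-manifold of negative holomorphic sectional curvature on which every real cohomology class of degree two has vanishing $n$-th power. For every $n\ge3$ we also give a closed hyperbolic almost complex $2n$-manifold whose structure is not tamed by any symplectic form.
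\end{quotation}

\setcounter{section}{-1}

\section{Introduction}

Kobayashi asked in 1970 whether every compact hyperbolic complex manifold is projective \cite{Ko1}. Very recently this was answered affirmatively: the canonical bundle of such a manifold is ample. The result is proved in \cite{O} for K\"ahler manifolds, and in \cite{QT} and \cite[Theorem 9.4]{LSWZ} in general. For K\"ahler metrics of negative holomorphic sectional curvature, ampleness had been obtained earlier in \cite{WY}, \cite{TY}.

Hyperbolicity is defined by means of holomorphic disks, so it makes sense for almost complex manifolds as well (see \cite{KO}, \cite{Ko2}, \cite{Ko3}). In this setting the weakest substitute for a K\"ahler form is a symplectic form $\omega$ that {\it tames} the structure $J$, meaning that $\omega(v,Jv)>0$ for all $v\ne0$. Kobayashi's question then becomes the following. Is every hyperbolic almost complex structure on a closed manifold tame? If not, does the manifold at least carry some symplectic form? Small deformations of hyperbolic complex manifolds \cite{KO} are tame by the theorem just quoted. The other standard examples, which come from symplectic forms having a bounded primitive on the universal cover \cite{Gr}, \cite{CY}, are tame by construction. The existence theorems for entire curves in \cite{B}, \cite{Ca} assume tameness too. We know of no earlier non-tame closed hyperbolic example.

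We answer both questions negatively, even under the stronger hypothesis of negative holomorphic sectional curvature. Theorem \ref{nontame} gives non-tame examples in every real dimension $2n\ge6$. Our main result, Theorem \ref{main}, gives for every sufficiently large $n$ a closed almost Hermitian $2n$-manifold $M$ of negative holomorphic sectional curvature such that
$$
a^n=0\quad\hbox{for all }a\in H^2(M;\RR).
$$
Thus $M$ does not have the homotopy type of a closed symplectic manifold.

For short, an almost complex manifold that admits a Hermitian metric of negative holomorphic sectional curvature will be called {\it negative}. In Section \ref{facts} we show that negativity is preserved by fibrations and by sums along complex hypersurfaces. The first statement adapts arguments known in the integrable case \cite{GR}, \cite{Wu}, \cite{Ch}. The sum in the second is topologically that of Gompf \cite{Go}. A symplectic sum requires the two symplectic classes to agree on the hypersurface, whereas negativity imposes no such condition, and our construction depends on this freedom.

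Section \ref{examples} lists the pieces to be glued. One of them is a fiber product $T$ of surface bundles of negative signature, chosen so that the top power of its canonical class vanishes. Section \ref{curves} contains the non-tame examples, which are elementary. In Section \ref{oneface} we place $T$ in a negative manifold to which, in degrees one and two, only the multiples of the canonical class of $T$ extend. In Section \ref{final} we combine many copies of this manifold to obtain $M$.

The lower bound on $n$ in Theorem \ref{main} is very large, and we have not tried to optimize it. We do not know the least dimension of a non-symplectic example, nor whether every closed hyperbolic almost complex 4-manifold is tame.

\section{Initial Facts on Negative Curvature}\label{facts}

All structures are smooth, ``holomorphic'' means pseudoholomorphic, and cohomology has real coefficients unless others are shown. We write $\DD$ for the unit disk and $\Delta$ for the Laplacian on it.

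A {\it pseudometric} on $(X,J)$ is a smooth field $h$ of $J$-invariant positive semidefinite quadratic forms. For a holomorphic disk $u(x+iy)$ put $\lambda=h(u_x)$. We call $h$ {\it negative} if every point of $X$ has a neighborhood $U$ and a constant $c>0$ such that all holomorphic disks in $U$ satisfy
\begin{equation}
\Delta\log\lambda\ge c\lambda\quad\hbox{wherever }\lambda>0.\label{neg}
\end{equation}
Pull-backs of negative pseudometrics under holomorphic maps are clearly negative. The {\it canonical connection} of a Hermitian metric is the connection $\nabla$ that preserves $h$ and $J$ and whose torsion has no $(1,1)$-part. Holomorphic sectional curvature refers to this connection. We recall some standard facts (cf.\ \cite{Ko2}, \cite{Wu}).

\begin{proposition}\label{basic}\sl
(i) A Hermitian metric is negative if and only if its holomorphic sectional curvature is negative. In particular, on a compact set this property is stable under $C^\infty$-small changes of $(J,h)$.

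\noindent (ii) A finite sum of negative pseudometrics is negative. Hence products of negative manifolds are negative.

\noindent (iii) A closed negative manifold is Kobayashi-hyperbolic.
\end{proposition}

\pf For a holomorphic disk $u$, the field $\xi=\partial u/\partial z$ has type $(1,0)$. The torsion condition gives $\nabla_{\bar z}\xi=\nabla_z\bar\xi$, and both sides vanish because they have different types. So $\xi$ is a holomorphic section of $u^*T^{1,0}X$, and where $\xi\ne0$ we have
$$
\partial_z\partial_{\bar z}\log|\xi|^2=-\mathcal H(\xi)|\xi|^2+\frac{|\xi|^2|\nabla_z\xi|^2-|\langle\nabla_z\xi,\xi\rangle|^2}{|\xi|^4},
$$
where $\mathcal H$ is the holomorphic sectional curvature. The last term is non-negative. By \cite[Proposition 1.1]{IR}, there are holomorphic disks with any given center and any given small values of $u_x(0)$ and $u_{xx}(0)$. In each direction we can therefore arrange $\nabla_z\xi(0)=0$. This proves (i).

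Let $\lambda=\sum\lambda_i$, with $\lambda_i$ smooth and non-negative. At a zero of $\lambda_i$ we have $\nabla\lambda_i=0$ and $\Delta\lambda_i\ge0$. Since $\lambda\Delta\log\lambda=\Delta\lambda-|\nabla\lambda|^2/\lambda$, the Cauchy--Schwarz inequality yields
\begin{equation}
\lambda\,\Delta\log\lambda\ge\sum_{\lambda_i>0}\lambda_i\,\Delta\log\lambda_i,\label{wu}
\end{equation}
which implies (ii). In (iii), the Ahlfors--Schwarz lemma and (\ref{neg}) bound $\lambda(0)$ uniformly for all holomorphic maps $\DD\to X$.\qed

For a smooth function $\phi$ we have $\Delta(\phi\circ u)=-d(d\phi\circ J)(u_x,Ju_x)$. Hence, if $h$ is a metric, then on compact sets
\begin{equation}
|\Delta(\phi\circ u)|+|\nabla(\phi\circ u)|^2\le C\,h(u_x),\label{lap}
\end{equation}
with $C$ independent of $u$.

\begin{lemma}\label{fibration}\sl
Let $\pi:X\to N$ be a holomorphic surjection of closed almost complex manifolds, with $N$ negative. Suppose that each fiber either has a negative neighborhood, or is a regular fiber and is negative. Then $X$ is negative.
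\end{lemma}

\pf Near a regular fiber $V$, identify $\pi$ with the projection $(v,w)\mapsto w$ of the product of $V$ and a ball. As $\varepsilon\to0$, the pull-backs of $J$ under $(v,w)\mapsto(v,\varepsilon w)$ converge smoothly to the product of $J|_V$ and a constant structure. Indeed, one off-diagonal block of $J$ vanishes because $\pi$ is holomorphic, and the other is multiplied by $\varepsilon$. By Proposition \ref{basic}, every fiber thus has a negative neighborhood.

Choose finitely many open sets $U_i\subset N$, negative metrics $h_i$ on $\pi^{-1}(U_i)$, and functions $\phi_i\in C_c^\infty(U_i)$ with no common zero. Let $h_N$ be a negative metric on $N$, and put
$$
h=\sum(\phi_i\circ\pi)^2h_i+t\,\pi^*h_N.
$$
Along a disk write correspondingly $\lambda=\lambda_0+t\mu$. By (\ref{lap}),
$$
\phi_i^2\,\Delta\log\phi_i^2=2\phi_i\Delta\phi_i-2|\nabla\phi_i|^2\ge-C\mu.
$$
Therefore (\ref{wu}) gives $\lambda\Delta\log\lambda\ge c\lambda_0^2-C'\lambda_0\mu+ct\mu^2$, with $c,C'>0$ independent of $t$ and of the disk. For large $t$ this quadratic form is positive definite, so $h$ is negative.\qed

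We turn to sums. Let $V$ be a closed almost complex manifold and $L\to V$ a Hermitian line bundle. We need only two cases: either $L=V\times\CC$ with the product structure, or $V$ is a Riemann surface and $L$ is holomorphic. Suppose that the disk bundles $\{|x|<2\}\subset L$ and $\{|y|<2\}\subset L^*$ are holomorphically embedded as disjoint open subsets of $X$, which may be disconnected. Remove the sets $\{|x|\le\varepsilon\}$ and $\{|y|\le\varepsilon\}$, and identify $\{\varepsilon<|x|<1\}$ with $\{\varepsilon<|y|<1\}$ by the rule $xy=\varepsilon$. The result is an almost complex manifold, the {\it sum along $V$}. The identified region is the {\it neck}.

\begin{lemma}\label{sum}\sl
If $X$ is closed and negative, then the sum along $V$ is negative for all sufficiently small $\varepsilon>0$.
\end{lemma}

\pf Let $h$ be a negative metric on $X$. Off the two zero sections choose a smooth function $\phi$ equal to $\log|x|^2$ for $|x|\le1$ and to $\log|y|^2$ for $|y|\le1$. Since $L$ has bounded curvature, (\ref{lap}) gives $\Delta(\phi\circ u)\ge-C\,h(u_x)$ everywhere off the zero sections. So $h'=e^{\delta\phi}h$ is negative there for some fixed $\delta>0$.

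Fix a smooth function $\chi\ge0$ equal to 1 on $[0,1/3]$ and to 0 on $[2/3,\infty)$. Let $i_1,i_2$ be the inclusions of the neck in $X$ given by $x$ and $y$, respectively. On the neck put
$$
h_\varepsilon=\chi(|y|)\,i_1^*h'+\chi(|x|)\,i_2^*h',
$$
and elsewhere put $h_\varepsilon=h'$. For $\varepsilon<1/9$ this is a smooth metric. Where $|x|,|y|<1/3$, it is negative by Proposition \ref{basic}(ii). On the fixed compact set $\{1/3\le|x|\le1\}$ we have
$$
h_\varepsilon-i_1^*h'=\varepsilon^{2\delta}\chi(|x|)|x|^{-2\delta}\,i_2^*h,
$$
which tends to 0 in $C^\infty$. By Proposition \ref{basic}(i), $h_\varepsilon$ is negative there for small $\varepsilon$. The set $\{1/3\le|y|\le1\}$ is treated in the same way.\qed

A {\it block} is a closed connected negative manifold $X$ together with finitely many disjoint holomorphic open embeddings $V_i\times\DD\to X$. The $V_i$ are closed connected almost complex manifolds, called the {\it faces}. We denote by $X^\circ$ the complement of the sets $V_i\times\{0\}$, and regard $V_i$ as the submanifold $V_i\times\{1/2\}$ of $X^\circ$.

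By Lemma \ref{sum}, two isomorphic faces, of one block or of two, can be glued. The result is a block whose faces are the remaining ones. Up to homotopy, the manifolds $X^\circ$ of the pieces are included in the new $X^\circ$, and the two inclusions of the glued face become homotopic.

\section{Examples of Negative Manifolds}\label{examples}

This section describes the pieces used later. For a compact connected oriented surface $S$, let $\Mod(S)$ be its mapping class group, with the boundary fixed pointwise. If $S$ has genus at least two, then $S$-bundles with trivialized boundary correspond to homomorphisms from the fundamental group of the base to $\Mod(S)$ (see \cite{FM}). We shall use the following results.

\begin{itemize}
\item[(M1)] If $S$ has genus at least three, then $\Mod(S)$ is perfect (Powell, Harer; see \cite[Section 5.1]{FM}).
\item[(M2)] There is a bundle with fiber of genus three over a surface of genus five that has signature 4 and a section of self-intersection zero \cite{BK} (for earlier examples see \cite{EKKOS}).
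\item[(M3)] If $R$ is closed of genus at least three, then $G=\Mod(R)$ is finitely presented, and the $G$-module $H=H^1(R)$ has no non-zero invariant vector \cite{FM}. Moreover, $H^1(G;H)=0$ \cite{Mo}.
\end{itemize}

\noindent{\bf (1)} Let $E\to N$ be a bundle of closed oriented surfaces of genus at least two over a closed negative manifold. An almost complex structure on $E$ is {\it fibered} if the projection is holomorphic and the fibers receive their given orientation. For a given structure on $N$, these are the sections of a bundle with contractible fibers. So they exist, can be prescribed near a closed set, and form a connected space.

Fibered structures on $E_1,\dots,E_m$ induce a structure on the fiber product $E_1\times_N\dots\times_NE_m$, which we also call fibered. It is negative by Lemma \ref{fibration}.
\medskip

\noindent{\bf (2)} Call two structures on a closed manifold $V$ {\it equivalent} if they are joined by a smooth path $J_\tau$, $0\le\tau\le1$, of negative structures. If the base in {\bf (1)} is an oriented surface, then all fibered structures, over all complex structures on the base with that orientation, are equivalent.

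Given such a path, take a closed Riemann surface $R$ of genus at least two and a function $\tau:R\to[0,1]$ equal to 0 on one disk and to 1 on another. At $(v,p)\in V\times R$ use the structure $J_{\tau(p)}\oplus J_R$. By Lemma \ref{fibration} we obtain a block with faces $(V,J_0)$ and $(V,J_1)$, whose inclusions are homotopic. By inserting this block we can glue faces whose structures are only equivalent. We shall do so without comment.
\medskip

\noindent{\bf (3)} Let $R$ be a hyperelliptic Riemann surface of genus at least two. Let $\Gamma$ be the finite group acting on $R^d$ by permutations of the factors and by hyperelliptic involutions of the individual factors. Choose a closed connected Riemann surface $R'$ of genus at least two on which $\Gamma$ acts freely and holomorphically. The manifold $(R^d\times R')/\Gamma$ is negative, and we make it a block by taking two fibers over $R'/\Gamma$ as faces.

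With suitable identifications of the faces with $R^d$, every cohomology class of $X^\circ$ restricts to the same $\Gamma$-invariant class on both. The involutions act by $-1$ on $H^1(R)$. So $H^1(R^d)^\Gamma=0$, and $H^2(R^d)^\Gamma$ is spanned by the sum of the canonical classes of the factors.
\medskip

\noindent{\bf (4)} Here we construct a negative 4-manifold containing two curves that cross as in a product, and a third curve disjoint from both.
\medskip

\noindent{\bf (a)} By (M1), a boundary twist of a genus three surface with two boundary circles is a product of $\alpha$ commutators for some $\alpha\ge2$, and so is its inverse. Fix $\alpha$, a Riemann surface $A$ of genus $\alpha$, and a point $p\in A$. The relation gives a bundle $Y_1\to A$ with fiber of genus three and with two disjoint sections of self-intersections 1 and 0 (see \cite[Section 2]{EKKOS}).

Let $k\ge1$. Choose a fibered structure on $Y_1$ that agrees near the first section with that of the line bundle $\mathcal O(p)$, and near the second with that of a holomorphic line bundle $L$ of order exactly $k$. On $L$ the map $x\mapsto x^{\otimes k}$ is a holomorphic function. A small non-zero level set $R$ of it is a connected unbranched $k$-sheeted cover of $A$, and so has genus
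\begin{equation}
g=k(\alpha-1)+1.\label{genus}
\end{equation}
Multiplication by scalars close to 1 gives $R$ a product neighborhood $R\times\DD$.
\medskip

\noindent{\bf (b)} Take a coordinate disk of radius 2 centered at $p$, and let $A^*$ be the complement in $A$ of the closed disk of radius $1/2$. For $\varepsilon<1/9$ form a complex surface $U$ from
$$
U_0=\{(x,y)\in\DD^2:|xy|<\varepsilon\}
$$
and two copies $U_1,U_2$ of $A^*\times\{|t|<\varepsilon\}$. A point $(x,y)\in U_0$ is identified with $(x,xy)\in U_1$ if $|x|>1/2$, and with $(y,xy)\in U_2$ if $|y|>1/2$. The function $t=xy$ defines a proper map from $U$ to a disk. Its regular fiber $C$ has genus $2\alpha$, and its central fiber is a nodal union $A_1\cup A_2$ of two copies of $A$. The set $U_0\cup U_1$ is a neighborhood of the zero section $A_1$ in $\mathcal O(-p)$.

Let $f_i:U_0\cup U_i\to A$ be the projections extending $x$ and $y$, respectively. With $\chi$ as in Lemma \ref{sum} and the hyperbolic metrics $h_A$, $h_\DD$, consider
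$$
h=\chi(|y|)\,f_1^*h_A+\chi(|x|)\,f_2^*h_A+(t/\varepsilon)^*h_\DD,
$$
where the cut-off factors are extended by the constants 0 and 1 outside $U_0$. This is a metric on $U$. It is negative where the cut-off factors are locally constant. On the set $\{1/3\le|x|\le2/3,\ |t|\le\varepsilon/2\}$, in the coordinates $(x,t/\varepsilon)$, it converges smoothly to $h_A+h_\DD$ as $\varepsilon\to0$. The same holds with $y$ in place of $x$. So for small $\varepsilon$ the central fiber has a negative neighborhood.

Choose a small disk $\DD'$ in $A_2\setminus\overline{U_0}$. The monodromy around $t=0$ is the identity on $\DD'$. By (M1) it is a product of commutators in $\Mod(C\setminus\DD')$, and we may use at least two of them. So the fibration near $t=0$ extends to a map $Y_2\to\Sigma$, where $\Sigma$ is a closed Riemann surface of genus at least two. This map has no other singular fiber and contains a trivial subbundle $\DD'\times\Sigma$.

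Let $\DD''\subset\Sigma$ be a disk away from $t=0$, and give $C$ a complex structure extending that of $\DD'$. Extend the complex structure from a neighborhood of the central fiber to a structure on $Y_2$ that is fibered elsewhere and is the product structure on
\begin{equation}
(\DD'\times\Sigma)\cup(C\times\DD'')\subset C\times\Sigma.\label{cross}
\end{equation}
By Lemma \ref{fibration}, $Y_2$ is negative.
\medskip

\noindent{\bf (c)} Sum $Y_1$ and $Y_2$ along the first section and the curve $A_1$. By Lemma \ref{sum} we obtain a closed connected negative 4-manifold $Y$. It contains the set (\ref{cross}) and, disjointly from it, the set $R\times\DD$, both with their product structures. Note that the genus $2\alpha$ of $C$ does not depend on $k$.
\medskip

\noindent{\bf (5)} Let $g\ge2\alpha+5$ be given by (\ref{genus}) with $k$ divisible by 3. Let $R$ and $B$ be closed oriented surfaces of genus $g$, and let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\pi_1(B)$.

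Reverse the orientation of the base in (M2). The monodromy of the resulting bundle lifts to $\Mod(S)$, where $S$ has genus three and one boundary circle. Embed $S$ in $R$, and define
$$
\rho:\pi_1(B)\to\Mod(R)
$$
by this monodromy on $a_i,b_i$ for $i\le5$, and by $\rho(a_i)=\rho(b_i)=1$ for $i>5$. Let $E\to B$ be the associated $R$-bundle. By Novikov additivity its signature is $-4$. It contains the trivial subbundle $B\times(R\setminus S)$, and hence a constant section $s$.

Put $m=2(g-1)^2/3$ and $d=m+1$. Let $T$ be the fiber product of $m$ copies of $E$, with a fibered structure. It has complex dimension $d$, and its canonical class is
$$
K=-c_1(T)=\beta+\kappa_1+\dots+\kappa_m.
$$
Here $\beta$ is the pull-back of the canonical class of $B$, and $\kappa_i$ is the pull-back of the vertical canonical class $\kappa$ of the $i$-th copy of $E$.

Write $f=2g-2$. The class $\kappa$ has degree $f$ on the fibers, and $\int_E\kappa^2=\int_Ep_1(E)=-12$ by the signature theorem. Integration over the fibers shows that a monomial contributes to $\int_TK^d$ only if it contains every $\kappa_i$. The possibilities are $\beta\kappa_1\cdots\kappa_m$ and the $m$ monomials $\kappa_i\cdot\kappa_1\cdots\kappa_m$. Since $6m=f^2$, we get
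\begin{equation}
\int_TK^d=d!\,f^{m+1}-m\cdot\frac{d!}{2}\cdot12f^{m-1}=0.\label{top}
\end{equation}

\section{Null-Homologous Curves}\label{curves}

Examples {\bf (1)} and {\bf (2)} already show that hyperbolicity does not imply tameness.

\begin{theorem}\label{nontame}\sl
Let $R$ be a closed oriented surface of genus at least two, and let $n\ge3$. Then $R^n$ carries a negative, and hence Kobayashi-hyperbolic, almost complex structure that is not tamed by any symplectic form.
\end{theorem}

\pf Let $\Lambda\subset R\times R$ be the graph of an orientation-reversing diffeomorphism. It is a section of both projections. For $i=1,2$, choose a connection for the $i$-th projection for which $\Lambda$ is horizontal. Lifting the complex structure of the base by this connection, we obtain a fibered structure $J_i$ for which $\Lambda$ is a holomorphic curve. The structure $J_i$ orients $\Lambda$ by the $i$-th projection, so $J_1$ and $J_2$ induce opposite orientations.

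Both structures are equivalent to the product structure, and hence to each other. Example {\bf (2)} now gives a negative structure on $R^2\times R$ having $(R^2,J_1)$ and $(R^2,J_2)$ as fibers. The copies of $\Lambda$ in these fibers are holomorphic curves whose homology classes add up to zero. No closed 2-form can be positive on both. For $n>3$, multiply by $R^{n-3}$.\qed

\section{A Block with One Face}\label{oneface}

The manifold $T$ of {\bf (5)} has many cohomology classes besides $K$. We now build a block to which none of the others, in degree one or two, extends.

\begin{theorem}\label{block}\sl
If the genus $g$ in {\bf (5)} is sufficiently large, then there is a block $X$ with the single face $T$ such that the restriction $H^1(X^\circ)\to H^1(T)$ is zero and the restriction $H^2(X^\circ)\to H^2(T)$ has image $\RR K$.
\end{theorem}

\pf We need two lemmas. The first moves a hypersurface of one face into another face that is a product. The Riemann surfaces $C$ and $R$ in it are those of {\bf (4)}.

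\begin{lemma}\label{move}\sl
Let $V$ be a block with a face $D$. Let $V^+$ be the sum of $V$ and $D\times C$ along $D$, formed with the neighborhood $D\times\DD'\subset D\times C$ and a small $\varepsilon$. Then there is a block $X$ with faces $V^+$ and $D\times R$ such that the inclusions
$$
D\to D\times\{c\}\subset V^+,\qquad D\to D\times\{c'\}\subset D\times R,
$$
where $c\in C\setminus\DD'$ and $c'\in R$, are homotopic in $X^\circ$.
\end{lemma}

\pf The negative manifolds $V\times\Sigma$ and $D\times Y$ contain $D\times\Sigma$ with the product neighborhoods $D\times\DD\times\Sigma$ and $D\times\DD'\times\Sigma$. Let $X$ be their sum. By (\ref{cross}), the open sets $V\times\DD''$ and $D\times C\times\DD''$ glue to $V^+\times\DD''$, with the product structure. The set $D\times R\times\DD\subset D\times Y$ is untouched and gives the second face.

Remove from $Y$ the set $\DD'\times\Sigma$ and the central curves of $C\times\DD''$ and $R\times\DD$. What remains is connected, and its product with $D$ lies in $X^\circ$. A path in it gives the homotopy.\qed

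The second lemma concerns the monodromy $\rho$ of $E$. As in (M3), put $G=\Mod(R)$ and $H=H^1(R)$.

\begin{lemma}\label{group}\sl
If $g$ is sufficiently large, then there are a compact oriented surface $Z$ of genus at least two with one boundary circle, a homomorphism $\psi:\pi_1(B)\to\Mod(Z)$, and a homomorphism
$$
\Theta:\Pi=\pi_1(Z)\rtimes_\psi\pi_1(B)\to G
$$
such that $\Theta$ equals $\rho$ on $\pi_1(B)$, $\Theta$ is trivial on the boundary loop of $Z$, and $H^1(\Pi;H)=0$. The base point of $Z$ lies on its boundary.
\end{lemma}

\pf Let $Q$ be a surface of genus three with boundary circles $\partial_0,\partial_1,\partial_2$. Attach a one-holed surface $P$ of genus five along $\partial_1$. Along $\partial_2$ attach a one-holed surface $P'$ with one handle for each element of a finite generating set of $G$. Call the result $Z'$.

Collapsing $Q$ to a point turns $Z'$ into a wedge of two closed surfaces. We define an epimorphism $\theta:\pi_1(Z')\to G$ that factors through this collapse. The standard generators $x_i,y_i$ of $P$ are sent to $\rho(a_i),\rho(b_i)$. In each handle of $P'$, one generator is sent to the corresponding generator of $G$ and the other to 1. Since $G$ is finitely presented, $\ker\theta$ is the normal closure of finitely many elements $w_1,\dots,w_q$.

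Obtain $Z$ by attaching $q$ handles inside a small disk in $P'$. Let $\mu_j$ and $\nu_j$ be their meridians and longitudes. Then
$$
\pi_1(Z)=\pi_1(Z')*\langle\mu_1,\nu_1,\dots,\mu_q,\nu_q\rangle,
$$
and we extend $\theta$ by $\theta(\mu_j)=\theta(\nu_j)=1$. It is trivial on the boundary loop $\partial_0$, and it is preserved by every mapping class supported in $Q$.

We next lift $\rho$. Push the base point along $x_i$ and $y_i$ (see \cite[Section 4.2]{FM}). This gives elements $\xi_i,\eta_i\in\Mod(P\cup Q)$ which, once $\partial_0$ is capped by a disk, act on the fundamental group as conjugation by $x_i$ and $y_i$. Hence $\theta\circ\xi_i$ and $\theta\circ\eta_i$ are the conjugates of $\theta$ by $\rho(a_i)$ and $\rho(b_i)$.

Up to a power of the twist about $\partial_0$, the element $\prod_{i=1}^5[\xi_i,\eta_i]$ is the push along the simple loop $\prod[x_i,y_i]$. This push is the product of opposite twists about $\partial_1$ and about a curve in $Q$ that bounds a pair of pants together with $\partial_0$ and $\partial_1$. So the element comes from $\Mod(Q)$. By (M1) there are $\xi_i,\eta_i\in\Mod(Q)$, $5<i\le\ell$, such that
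\begin{equation}
\prod_{i=1}^{\ell}[\xi_i,\eta_i]=1\quad\hbox{in }\Mod(P\cup Q).\label{relation}
\end{equation}
The surface $P\cup Q$ and the relation (\ref{relation}) do not depend on $g$. We may therefore assume that $g\ge\ell+3$.

We define three further elements of $\Mod(Z)$. Let $\psi_1$ be the product of the twists about the $\mu_j$, and $\psi_2$ the product of the twists about the $\nu_j$. Both fix $\pi_1(Z')$, and
$$
\psi_1(\mu_j)=\mu_j,\quad\psi_1(\nu_j)=\nu_j\mu_j^{\pm1},\qquad
\psi_2(\nu_j)=\nu_j,\quad\psi_2(\mu_j)=\mu_j\nu_j^{\pm1}.
$$
Let $\psi_3$ be the product of the handle slides that drag one foot of the $j$-th handle around $w_j$. It preserves the normal closure of the $\mu_j$. On the quotient $\pi_1(Z')*\langle\nu_1,\dots,\nu_q\rangle$ it fixes $\pi_1(Z')$ and, for the appropriate direction of the slides, sends $\nu_j$ to $w_j\nu_j$. All three elements preserve $\theta$.

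Now let $\psi$ send the pair $(a_i,b_i)$ to $(\xi_i,\eta_i)$ for $i\le\ell$, to $(\psi_{i-\ell},1)$ for $\ell<i\le\ell+3$, and to $(1,1)$ otherwise. By (\ref{relation}) this defines a homomorphism. By construction,
$$
\theta(\psi(\gamma)x)=\rho(\gamma)\theta(x)\rho(\gamma)^{-1},\qquad\gamma\in\pi_1(B),\ x\in\pi_1(Z).
$$
So $\theta$ and $\rho$ combine to a homomorphism $\Theta:\Pi\to G$.

It remains to show that every cocycle $u:\Pi\to H$ is a coboundary. For $\gamma=a_{\ell+i}$, $i=1,2,3$, we have $\rho(\gamma)=1$, and the cocycle identity gives
\begin{equation}
u(\psi_ix)-u(x)=u(\gamma)-\theta(x)u(\gamma),\qquad x\in\pi_1(Z).\label{cocycle}
\end{equation}
For $i=1,2$ the left-hand side vanishes on $\pi_1(Z')$, which maps onto $G$. As $H$ has no non-zero invariant vector, $u(\gamma)=0$. Thus $u\circ\psi_i=u$, which gives $u(\mu_j)=u(\nu_j)=0$.

In particular, $u|_{\pi_1(Z)}$ factors through the quotient by the normal closure of the $\mu_j$. The same argument now applies to (\ref{cocycle}) with $i=3$, and gives $u(w_j)=0$. Hence $u|_{\pi_1(Z)}$ factors through $G$. By (M3) we can subtract a coboundary and assume that $u$ vanishes on $\pi_1(Z)$. Then for all $\gamma\in\pi_1(B)$ and $x\in\pi_1(Z)$,
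$$
0=u(\gamma x\gamma^{-1})=u(\gamma)-\theta(\gamma x\gamma^{-1})u(\gamma).
$$
So $u(\gamma)$ is $G$-invariant, and therefore zero. Thus $u=0$.\qed

We now assemble $X$ in four steps.
\medskip

\noindent (I). For $0\le j\le m$, let $T_j$ be the fiber product of $j$ copies of $E$ and $m-j$ copies of the trivial bundle $B\times R$. Let $s_j:B\to T_j$ be the section given by $s$ in the first $j$ factors and by constants in the others. Thus $T_m=T$ and $T_0=B\times R^m$. Since $B$ has genus $g$, we can identify $T_0$ with $R^d$, preserving the orientation of each factor.

The surface $R\setminus S$ has genus at least $2\alpha$. So $E$ is the fiberwise connected sum of $B\times C$ and a bundle $E_0$ with fiber of genus $g-2\alpha$, and we may take $s$ to lie in the summand $B\times C$. For $j\ge1$, let $V$ be obtained from $T_j$ by replacing the $j$-th factor with $E_0$. Let $D$ be the fiber product of the other $m-1$ factors. Give $V$ a fibered structure in which the structure of $E_0$ is a product near the section used for the sum. Then $D$ is a face of $V$, and $V^+=T_j$, $D\times R=T_{j-1}$, both with fibered structures.

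Lemma \ref{move} gives a block with these two faces in which $s_j$ and $s_{j-1}$ are homotopic. Gluing these blocks in a row, we obtain a block $X_1$ with faces $T$ and $R^d$. In $X_1^\circ$ the section $s_m$ is homotopic to the inclusion of the first factor of $R^d$.
\medskip

\noindent (II). Since $g\ge2\alpha+5$, the base $B$ is a connected sum $B'\#C$ with $E$ trivial over the second summand. So $T$ is the sum of $R^m\times C$ and a fiber product $V$ over $B'$, along a fiber $D=R^m$. Give $V$ a fibered structure that is a product near $D$. Lemma \ref{move} gives a block $X_2$ with faces $T$ and $R^m\times R=R^d$. In $X_2^\circ$ the inclusion of a fiber of $T$ is homotopic to the inclusion of the first $m$ factors of $R^d$.
\medskip

\noindent (III). Let $N_0\to B$ be the $Z$-bundle with monodromy $\psi$ from Lemma \ref{group}. Its fundamental group is $\Pi$ and its boundary is $B\times S^1$. Attach $B\times\overline\DD$ to obtain a closed surface bundle $N\to B$. Give $N$ a fibered structure that is a product on $B\times\DD$.

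The homomorphism $\Theta$ descends to $\pi_1(N)$. It defines an $R$-bundle $\mathcal E\to N$ whose restriction to $B\times\DD$ is $E\times\DD$. Extend the product structure of $E\times\DD$ to a fibered structure on $\mathcal E$, shrinking the disk if necessary. The fiber product $X_3$ of $m$ copies of $\mathcal E$ is then a block with face $T$.

The manifold $X_3^\circ$ is an $R^m$-bundle over a space homotopy equivalent to $N_0$, and
$$
H^1\bigl(N_0;H^1(R^m)\bigr)=H^1(\Pi;H)^{\oplus m}=0.
$$
By the Leray--Serre spectral sequence, a class in $H^2(X_3^\circ)$ that vanishes on the fiber is pulled back from the base. The classes $\kappa_i$ extend to $X_3$ as vertical canonical classes. Consequently, if $a\in H^2(X_3^\circ)$ agrees with $c\sum\kappa_i$ on a fiber of $T$, then
\begin{equation}
a|_T=c(\kappa_1+\dots+\kappa_m)+c'\beta\quad\hbox{for some }c'\in\RR.\label{restriction}
\end{equation}

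\noindent (IV). Regard $T\times R$ as a block with four faces $T$. Glue $X_1$, $X_2$, $X_3$ to three of them. Then join the faces $R^d$ of $X_1$ and $X_2$ by the block of {\bf (3)}. The result is a block $X$ with the single face $T$.

A class $a$ on $X^\circ$ restricts to the same $\Gamma$-invariant class on the two copies of $R^d$. If $a$ has degree one, this class is zero. By (I) and (II), $a$ then vanishes on the section $s_m$ and on the fiber of $T$. These generate $\pi_1(T)$, so $a|_T=0$.

If $a$ has degree two, the invariant class is $c$ times the sum of the canonical classes of the factors. By (II), $a$ agrees with $c\sum\kappa_i$ on the fiber of $T$, so (\ref{restriction}) holds. By (I), $a$ has degree $c(2g-2)$ on $s_m$. On this section each $\kappa_i$ has degree 0 and $\beta$ has degree $2g-2$. Hence $c'=c$, that is, $a|_T=cK$. Finally, $K$ is the restriction of $-c_1(X)$, because $T$ has trivial normal bundle. This proves Theorem \ref{block}.\qed

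\section{Manifolds without Symplectic Structures}\label{final}

The block of Theorem \ref{block} may still have classes with non-zero top power. We eliminate them by attaching a copy of the block to each factor of a high power of $T$.

\begin{theorem}\label{main}\sl
For every sufficiently large $n$ there is a closed connected almost Hermitian manifold $M$ of real dimension $2n$ with negative holomorphic sectional curvature such that $a^n=0$ for all $a\in H^2(M;\RR)$. In particular, $M$ is Kobayashi-hyperbolic and is not homotopy equivalent to any closed symplectic manifold.
\end{theorem}

\pf Fix $T$ and $X$ as in Theorem \ref{block}. Their real dimensions are $2d$ and $2d+2$. For $r\ge2$ put $V=T^r$, and regard $V\times R$ as a block with $r$ faces $V$. To the $i$-th face glue the block $T^{i-1}\times X\times T^{r-i}$. By Lemma \ref{sum} the result $M_r$ is a closed connected negative manifold of complex dimension $rd+1$.

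The manifold $M_r$ is covered by an open set $W=V\times R^\circ$, where $R^\circ$ is $R$ with $r$ closed disks removed, and by pairwise disjoint open sets
$$
W_i\simeq T^{i-1}\times X^\circ\times T^{r-i},\qquad i=1,\dots,r.
$$
Each $W\cap W_i$ is the product of $V$ and an annulus. We shall use repeatedly that if two open sets cover $M_r$, then the product of a class vanishing on the first and a class vanishing on the second is zero. Note also that $H^j(X^\circ)=0$ for $j\ge2d+2$, since $X^\circ$ is connected and non-compact.

Let $W_i'$ be the union of $W$ and all $W_j$ with $j\ne i$. The projection to the $i$-th factor $T$ is defined on all of $W_i'$. The pull-back of $K$ under this projection agrees on $W\cap W_i$ with the pull-back of $-c_1(X)$ to $W_i$. By the Mayer--Vietoris sequence, there is a class $K_i\in H^2(M_r)$ extending both.

By (\ref{top}), $K_i^d$ vanishes on $W_i'$. For reasons of degree, $K_i^{d+1}$ vanishes on $W_i$. Since $M_r=W_i'\cup W_i$, and $M_r=W_i'\cup W_j'$ for $i\ne j$, we obtain
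\begin{equation}
K_i^{2d+1}=0,\qquad K_i^dK_j^d=0\quad(i\ne j).\label{nil1}
\end{equation}

Let $a\in H^2(M_r)$. Apply the K\"unneth formula on $W_i$ together with Theorem \ref{block}. It follows that $a|_V$ has no component involving $H^1$ of the $i$-th factor, and that its component in $H^2$ of the $i$-th factor is $c_iK$ for some $c_i\in\RR$. Hence
$$
a=c_1K_1+\dots+c_rK_r+b,\qquad b|_V=0.
$$
On $W$ the class $b$ lies in $H^1(V)\otimes H^1(R^\circ)$, so $b^2$ vanishes there. On $W_i$ it lies in $H^{>0}(X^\circ)\otimes H^*(T^{r-1})$, so $b^{2d+2}$ vanishes on the disjoint union of the $W_i$. Therefore
\begin{equation}
b^{2d+4}=0.\label{nil2}
\end{equation}

By (\ref{nil1}) and (\ref{nil2}), a non-zero monomial in $b,K_1,\dots,K_r$ has at most
$$
(2d+3)+2d+(r-1)(d-1)=rd-r+3d+4
$$
factors. All higher powers of $a$ therefore vanish.

Now let $n\ge(4d+3)d+1$. Write $n=rd+1+e$ with $0\le e<d$, so that $r\ge4d+3$. Put $M=M_r\times R^e$. This is a closed connected negative manifold of complex dimension $n$. Every class in $H^2(M)$ has the form $a+a'$, where $a\in H^2(M_r)$ and $a'\in H^*(M_r)\otimes H^{>0}(R^e)$, and then $(a')^{2e+1}=0$. Since $r>3d+3+e$, we have
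$$
(rd-r+3d+4)+2e<rd+1+e=n,
$$
and so $(a+a')^n=0$.

The statements on curvature and hyperbolicity follow from Proposition \ref{basic}. The last assertion follows because the class of a symplectic form on a closed $2n$-manifold has non-zero $n$-th power.\qed

\end{document}
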